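# A short proof of the Akhiezer–Heinzner theorem on spherical Stein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhiezer and Heinzner proved that a connected Stein manifold with an action of a connected compact Lie group is spherical if and only if its invariant holomorphic differential operators commute. We prove this directly, by averaging a Wronskian and then choosing a point where no highest weight vector vanishes. We also reprove their companion results for singular and non-reduced spaces. The proofs use only textbook facts and none of the invariant theory of Stein spaces.

## 1. Introduction

### The theorem

Let $K$ be a connected compact Lie group, $G$ its complexification, and $B\subset G$ a Borel subgroup. Write $\mathfrak b\subset\mathfrak g$ for the Lie algebras. Let $K$ act continuously by holomorphic automorphisms on a complex space $X$. Then $K$ acts continuously on the Fréchet space $\mathcal O(X)$, and $\mathfrak g$ acts by holomorphic vector fields. Let $\mathcal D(X)$ be the algebra of holomorphic differential operators on $X$, and let $T_xX$ be the Zariski tangent space.

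For a reduced Stein space $X$, a *complexification* $X^{\mathbb C}$ is a reduced Stein space with a holomorphic $G$-action that contains $X$ as a $K$-invariant Runge open subset, with $G\cdot X=X^{\mathbb C}$. One always exists [He], but we shall use only this definition.

Consider the following conditions.

- **(a)** $T_xX=\mathfrak b\cdot x$ for some $x\in X$.
- **(b)** $\mathcal O(X)$ is multiplicity free: each irreducible $K$-module occurs at most once.
- **(c)** $X^{\mathbb C}$ is an affine algebraic $G$-variety with an open $B$-orbit.
- **(d)** $X$ is a $K$-invariant domain in a spherical affine $G$-variety, that is, a normal irreducible one with an open $B$-orbit.
- **(e)** The algebra $\mathcal D(X)^K$ of invariant operators is commutative.

A normal irreducible space satisfying (a) is called *spherical*.

**Theorem** (Akhiezer–Heinzner [AH, Theorems 1–3]).

1. *If $X$ is irreducible, reduced and satisfies* (a), *then $\Gamma(X,L)$ is multiplicity free for every $K$-linearized holomorphic line bundle $L$. In particular,* (b) *holds.*
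2. *If $X$ is an irreducible reduced Stein space, then* (a), (b), (c) *are equivalent. If $X$ is also normal, they are equivalent to* (d).
3. *If $X$ is a Stein space, not necessarily reduced, then* (b) *implies* (e). *If $X$ is a connected Stein manifold, then* (e) *implies* (a).

*In particular, a connected Stein manifold is spherical if and only if $\mathcal D(X)^K$ is commutative.*

### Previous proofs

For affine varieties, (a)⇒(b) is due to Servedio [Se] and (b)⇒(a) to Vinberg and Kimel'feld [VK]. The equivalence (b)⇔(e) is in Howe–Umeda [HU] for linear actions and in Agricola [Ag] for smooth affine varieties. For manifolds, (b)⇒(e) is in Faraut–Thomas [FT].

The proof of (e)⇒(a) in [AH] is a reduction to the algebraic case. It uses:

- Heinzner's complexification theorem [He];
- the categorical quotient, the Matsushima–Onishchik theorem and the holomorphic Luna slice theorem [Sn, He];
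- the coherence of invariant direct images [HH], with Runge approximation for coherent sheaves on the quotient;
- Snow's algebraicity theorem [Sn, Cor. 5.6];
- Agricola's theorem, which rests on Jacobson's density theorem and on [VK].

Part 2 is deduced there from [He], [Sn] and [VK]. Akhiezer's later account [A2, §4] follows the same route. I know of no proof in the literature that avoids these tools.

### What is new

The contribution is the proof, which uses none of the results listed above.

- Section 3 proves (e)⇒(b) on $X$ itself, by Cramer's rule and averaging.
- Section 4 proves (b)⇒(a) without first making $X$ algebraic, and without Rosenlicht's theorem.
- Section 5 gives the two easy converses. This completes the criterion for Stein manifolds.
- Section 6 is needed only for (c) and (d). It builds the affine variety directly, by polynomial approximation.

## 2. Textbook facts

We use the following, along with the basic local theory of complex spaces.

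**Compact groups** ([BD], [A1, Ch. 5]). Let $K$ act continuously and linearly on a Fréchet space $F$. For each of the countably many irreducible types $\delta$, there is a continuous projection $E_\delta$ onto the isotypic component $F_\delta$. These projections commute with continuous $K$-maps. The space $\bigoplus F_\delta$ of $K$-finite vectors is dense in $F$ (Peter–Weyl).

Finite-dimensional $K$-modules are algebraic $G$-modules, and $K$-maps between them are $G$-maps. An irreducible module has exactly one line of $B$-eigenvectors, and is determined by the weight of that line.

**Algebraic groups** [Bo]. A nonzero finite-dimensional algebraic $B$-module contains an eigenvector (Lie–Kolchin). An orbit of an algebraic action is smooth and Zariski open in its Zariski closure. Hence it is also dense there in the classical topology.

**Stein spaces** [GR]. We use Cartan's Theorems A and B. We also use the Oka–Weil theorem: a reduced Stein space $X$ is exhausted by relatively compact Stein open sets $U$ such that $\mathcal O(X)$ has dense image in $\mathcal O(U)$.

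Throughout, $A\subset\mathcal O(X)$ is the algebra of $K$-finite functions, and
$$Rf=\int_K kf\,dk$$
is the average with respect to normalized Haar measure.

**Lemma.** *Let $X$ be a Stein $K$-space.*

(i) *$A$ separates points, and $A\to\mathcal O_x/\mathfrak m_x^n$ is surjective for all $x$ and $n$.*

(ii) *If $X$ is reduced and an ideal $I\subset\mathcal O(X)$ has no common zero, then $Rw\neq0$ for some $w\in I$.*

*Proof.* (i) Both statements hold for $\mathcal O(X)$ by Theorem B. They pass to the dense subspace $A$, because the maps involved are continuous and have finite-dimensional targets.

(ii) Take $U$ as in the Oka–Weil theorem. Finitely many $f_i\in I$ have no common zero on $\overline U$, so Theorem B gives $g_i\in\mathcal O(U)$ with $\sum f_ig_i=1$. Approximate the $g_i$ by global functions. Since the sets $U$ exhaust $X$, this shows $1\in\overline I$. Finally, $R$ is continuous and $R1=1$. ∎

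For a finite-dimensional $K$-submodule $V\subset A$, define
$$\varphi_V:X\to V^*,\qquad \varphi_V(x)(f)=f(x).$$
This map is holomorphic and $K$-equivariant. Pullback of polynomials is therefore a $K$-map $\varphi_V^*:\mathbb C[V^*]\to A$, and hence a $G$-map.

## 3. Commutativity implies multiplicity one

**Proposition 1.** *For a connected Stein manifold,* (e) *implies* (b).

*Proof.* Let $V\subset\mathcal O(X)$ be a finite-dimensional $K$-submodule, with basis $f_1,\dots,f_l$. It suffices to show that $\operatorname{End}_K V$ is commutative, since a repeated irreducible summand would give a $2\times2$ matrix algebra inside it. Consider the ideal
$$I=\{w\in\mathcal O(X):\ \text{for each }T\in\operatorname{End}V\text{ there is }D\in\mathcal D(X)\text{ with }Df=w\cdot Tf\ \ (f\in V)\},$$
where $D$ is required to have finite order.

*Step 1: $I$ has no common zero.* Fix $x\in X$. Global vector fields span $T_xX$ by Theorem A. So if $f\ne0$ vanishes at $x$, a suitable global vector field lowers its order of vanishing by one. Repeating this, we find an operator $P$ of finite order with $(Pf)(x)\neq0$.

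Thus the functionals $f\mapsto(Pf)(x)$ span $V^*$. Choose $P_1,\dots,P_l$ giving a basis. Then the matrix $M=(P_if_j)$ has determinant $w$ with $w(x)\ne0$. By Cramer's rule, the operator
$$D=\sum_{i,j}(Tf_j)\,(\operatorname{adj}M)_{ji}\,P_i$$
satisfies $Df_m=w\cdot Tf_m$ for all $m$. Hence $w\in I$.

*Step 2: averaging.* By Lemma (ii), we can choose $w\in I$ with $h:=Rw\neq0$. Given $T\in\operatorname{End}_KV$, take $D$ as in the definition of $I$ and put
$$D_T=\int_K kDk^{-1}\,dk .$$
The integral is taken coefficientwise in local coordinates. It defines an element of $\mathcal D(X)^K$, since the operators $kDk^{-1}$ have a common order and their coefficients depend continuously on $k$. As $T$ commutes with $K$,
$$D_Tf=\int_K(kw)\cdot Tf\,dk=h\cdot Tf\qquad(f\in V).$$

*Step 3: conclusion.* Let $S,T\in\operatorname{End}_KV$. By (e), the operators $D_S$, $D_T$ and multiplication by $h$ all commute. So for $f\in V$,
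$$h^2\,STf=D_SD_Tf=D_TD_Sf=h^2\,TSf .$$
Since $\mathcal O(X)$ is an integral domain, $ST=TS$. ∎

The determinant is the classical generalized Wronskian. Passing to the invariant part of an interpolating operator is the method of the algebraic case [Ag]; compare also [A2, Theorem 2.3]. Commutation with invariant functions is used, in a different way, in [AH].

The simplification comes from allowing a factor $w$. On a smooth affine variety, Jacobson's theorem gives exact interpolation, with $w=1$. On a Stein manifold, exact interpolation by operators of finite order fails: if an entire function $f$ has zeros of unbounded order, no such operator sends $f$ to $1$. Step 3 shows that a nonzero invariant factor does no harm.

## 4. Multiplicity one implies (a)

**Proposition 2.** *For an irreducible reduced Stein space,* (b) *implies* (a).

*Proof.* By (b), $A$ contains only countably many $B$-eigenvectors up to scalars. Each has a nowhere dense zero set. By Baire's theorem, there is a point $x\in X$ where none of them vanishes. By Lemma (i), we can choose $V$ so that $\varphi=\varphi_V$ has injective differential at $x$.

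Let $Z\subset V^*$ be the Zariski closure of the orbit $B\varphi(x)$, and let $J\subset\mathbb C[V^*]$ be its ideal. Then $\varphi^*J$ is a $B$-stable subspace of $A$, and all its elements vanish at $x$. If it were nonzero, it would contain a $B$-eigenvector by Lie–Kolchin, contrary to the choice of $x$.

So $\varphi^*J=0$, that is, $\varphi$ maps $X$ into $Z$. Since the orbit is open in $Z$,
$$d\varphi_x(T_xX)\subset T_{\varphi(x)}Z=\mathfrak b\cdot\varphi(x)=d\varphi_x(\mathfrak b\cdot x).$$
As $d\varphi_x$ is injective, $T_xX=\mathfrak b\cdot x$. ∎

## 5. The two converses

These follow known ideas: Servedio's quotient of highest weight vectors [Se], and Schur's lemma as in [AH].

**Proof of Part 1.** By (a), there are $\dim X$ vector fields from $\mathfrak b$ that are linearly independent at $x$, hence at all nearby points. Regular points are dense, so $\mathfrak b$ spans the tangent spaces on a nonempty open set $U$ of regular points.

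Let $s_1,s_2\in\Gamma(X,L)$ be highest weight vectors of the same weight. Shrink $U$ so that it is connected and $s_2$ has no zero on it. By the Leibniz rule, $\mathfrak b$ annihilates the function $s_1/s_2$, which is therefore constant on $U$. By the identity theorem, $s_1$ and $s_2$ are proportional on $X$. So each irreducible module occurs at most once. ∎

**Proof of (b)⇒(e) for any Stein space.** By (b) and Schur's lemma, an invariant operator acts on each $A_\delta$ as a scalar. So the commutator $D$ of two invariant operators annihilates $A$.

Suppose $D$ has order at most $r$ near $x$. Then $D(\mathfrak m_x^{n+r})\subset\mathfrak m_x^n$ for all $n$. By Lemma (i), every germ at $x$ is congruent modulo $\mathfrak m_x^{n+r}$ to an element of $A$. Hence
$$D(\mathcal O_x)\subset\bigcap_n\mathfrak m_x^n=0$$
by Krull's intersection theorem. Thus $D=0$. ∎

This proves Parts 1 and 3, and the equivalence (a)⇔(b) of Part 2. In particular, **a connected Stein manifold is spherical if and only if $\mathcal D(X)^K$ is commutative.**

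## 6. The affine model

It remains to treat (c) and (d). The next proposition replaces both the complexification theorem and Snow's theorem.

**Proposition 3.** *Let $X$ be an irreducible reduced Stein space satisfying* (b). *Then $A$ is the coordinate ring of an irreducible affine $G$-variety $Y$, the evaluation map $\iota:X\to Y$ is an open embedding, and $G\cdot\iota(X)=Y$.*

*Proof.* Fix $x\in X$.

*Step 1: an invariant neighbourhood of $x$.* This is the classical construction of an Oka–Weil domain, made equivariant. Let $W$ be a relatively compact invariant open neighbourhood of the holomorphically convex hull of $Kx$. Since $A$ is dense and $\partial W$ is compact, there are finitely many $f_i\in A$ with
$$\max_i|f_i|<1\ \text{ on }Kx,\qquad \max_i|f_i|>1\ \text{ on }\partial W .$$
By Lemma (i) and compactness, we can add finitely many elements of $A$ so that $(f_i)$ is an immersion at each point of $\overline W$. It then separates pairs of distinct points near the diagonal of $\overline W\times\overline W$, and finitely many more elements make it injective on $\overline W$. Scale the added functions to have modulus less than $1$ on $Kx$.

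Let $V$ be the $K$-module generated by the $f_i$, and put
$$\varphi=\varphi_V,\qquad \Omega=\{\xi\in V^*:\max_{k\in K,\ i}|\xi(kf_i)|<1\},\qquad U=W\cap\varphi^{-1}(\Omega).$$
Then $\Omega$ is the open unit ball of a $K$-invariant norm, and $U$ is an invariant neighbourhood of $x$. The injective immersion $\varphi:U\to\Omega$ is proper, because $\varphi(\partial W)$ misses $\Omega$. So it is a closed embedding.

*Step 2: polynomial approximation.* Let $Y\subset V^*$ be the Zariski closure of $\varphi(X)$. It is $K$-stable, hence $G$-stable, and $\varphi^*$ embeds $\mathbb C[Y]$ in $A$. So $Y$ is irreducible, and each $\mathbb C[Y]_\delta$ is finite-dimensional by (b). We claim:

> (∗) Every $F\in\mathcal O(\Omega)_\delta$ agrees on $Y\cap\Omega$ with a polynomial $p$.

Indeed, the expansion of $F$ in homogeneous polynomials converges locally uniformly on the ball $\Omega$. Applying $E_\delta$ shows that $F$ is a limit of polynomials of type $\delta$. The restrictions of such polynomials to $Y\cap\Omega$ form a finite-dimensional, hence closed, space of functions. This proves (∗). We apply it twice.

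First, let $f\in A_\delta$. By Theorem B on the convex domain $\Omega$, we have $f|_U=F\circ\varphi$ for some $F\in\mathcal O(\Omega)$. We may replace $F$ by $E_\delta F$. Then (∗) gives $f=p\circ\varphi$ on $U$, hence on $X$. Thus $A=\mathbb C[Y]$. In particular, $Y=\operatorname{Spec}A$ and $\varphi=\iota$ do not depend on $x$ or on the choices made.

Second, let $F\in\mathcal O(\Omega)_\delta$ vanish on $\varphi(U)$, and take $p$ from (∗). Then $p\circ\varphi$ vanishes on $U$, hence on $X$. So $p=0$ on $Y$, and $F=0$ on $Y\cap\Omega$. As $\delta$ varies, such functions $F$ span a dense subspace of the ideal of $\varphi(U)$ in $\mathcal O(\Omega)$. By Theorem A, the zero set of that ideal is $\varphi(U)$. Hence $\varphi(U)=Y\cap\Omega$.

Since $x$ was arbitrary and both spaces are reduced, $\iota$ is locally biholomorphic. It is injective by Lemma (i), so it is an open embedding.

*Step 3: $\iota(X)$ meets every orbit.* Let $y\in Y$, and let $J\subset A$ be the ideal of $\overline{Gy}$. By (b), invariant functions are constant, so $R(J)\subset J\cap\mathbb C=0$. Since $A$ is dense, $R$ vanishes on the ideal $J\cdot\mathcal O(X)$. By Lemma (ii), this ideal has a zero in $X$. So the open set $\iota(X)$ meets $\overline{Gy}$, and therefore meets $Gy$. ∎

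Since $A$ is dense in $\mathcal O(X)$, the variety $Y$ is itself a complexification of $X$.

**End of the proof of Part 2.** Any complexification $X^{\mathbb C}$ is irreducible. Indeed, the irreducible component containing $X$ is stable under the connected group $G$, and $G\cdot X=X^{\mathbb C}$.

*(c)⇒(a) and (d)⇒(a).* An open $B$-orbit in an irreducible variety is dense, so it meets the open subset $X$.

*(a)⇒(d) for normal $X$.* By Part 1, Proposition 3 applies. By (a), the tangent space of some $B$-orbit equals that of $Y$, so this orbit is open. The $G$-translates of $\iota(X)$ cover $Y$, so $Y$ is normal.

*(a)⇒(c).* The space $X^{\mathbb C}$ also satisfies (a), hence (b). Proposition 3, applied to $X^{\mathbb C}$, gives a $K$-equivariant open embedding $\iota':X^{\mathbb C}\to Y'$ into an affine $G$-variety. For each $z\in X^{\mathbb C}$, the holomorphic maps $g\mapsto\iota'(gz)$ and $g\mapsto g\iota'(z)$ agree on $K$, hence on $G$. So $\iota'$ is $G$-equivariant, and
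$$\iota'(X^{\mathbb C})=G\cdot\iota'(X^{\mathbb C})=Y'.$$
As before, (a) gives an open $B$-orbit. ∎
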